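\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\spec}{\textsc{Spec}}
\newcommand{\pspec}{\textsc{PSpec}}
\newcommand{\cf}{\textsc{CF}}
\newcommand{\NE}{\textsc{NE}}
\newcommand{\coNE}{\textsc{co-NE}}
\newcommand{\ntime}[1]{\textsc{NTIME}[#1]}
\newcommand{\linh}{\textsc{LinH}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\cC}{\mathcal{C}}

\title{On the spectra of planar structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{planar spectrum} of a first-order sentence is the set of sizes of those of its finite models whose Gaifman graph is planar. We determine these sets exactly. They are the sets of lengths of the words in an intersection of two context-free languages. Moreover, each of them is defined by a sentence with two variables. Thus the variable hierarchy, which is infinite over arbitrary structures, collapses to its second level over planar ones, and Asser's complement problem reduces to two-variable sentences over coloured planar graphs. For monadic second-order logic we characterise the spectra, and prove that they are closed under complement, over every minor-closed class that contains all planar graphs but not all graphs.
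\end{abstract}

\section{Introduction}

For a sentence $\Phi$, let $\spec(\Phi)$ be the set of all $N\geq 1$ such that $\Phi$ has a model with $N$ elements. Scholz asked which sets arise in this way from first-order sentences~\cite{Scholz}, and Asser asked whether they are closed under complement~\cite{Asser}. Jones and Selman, and independently Fagin, answered the first question: the spectra are the sets in $\NE$~\cite{JS,Fagin}. The second question thereby became $\NE$ versus $\coNE$, and it is still open.

Kopczy\'nski and Tan refined this picture by counting variables~\cite{KT}. They proved that the resulting hierarchy of spectra is infinite, and that Asser's problem reduces to sentences with three variables. Two variables are far too weak for such a reduction: even with counting quantifiers they define only ultimately periodic sets~\cite{KT2}.

One can also restrict the models instead of the sentences. Over structures of bounded tree-width all spectra are ultimately periodic~\cite{FM}. A minor-closed class of graphs has bounded tree-width unless it contains all planar graphs~\cite{RS5}, so the planar graphs are the first case in which Scholz's problem becomes difficult. In this paper we solve it for that case.

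Vocabularies are finite and relational unless stated otherwise, and equality is available. The \emph{Gaifman graph} of a structure joins two distinct elements when they occur together in a tuple of some relation. A structure is \emph{planar} if this graph is planar. The \emph{planar spectrum} of $\Phi$ is the set of sizes of its finite planar models. We write $\pspec$ for the class of planar spectra of first-order sentences, and $\pspec_k$ for the subclass defined with at most $k$ variables. For $j\geq 1$, let $\cf_j$ be the class of sets
\[
\{\,|w| \;:\; w\in L_1\cap\cdots\cap L_j,\ |w|\geq 1\,\},
\qquad L_1,\ldots,L_j \text{ context-free}.
\]

\begin{theorem}\label{thm:main}
$\pspec=\pspec_2=\cf_2$. Every planar spectrum is defined by a two-variable sentence whose vocabulary consists of unary predicates and one symmetric binary relation.
\end{theorem}

The neighbours of $\cf_2$ are well known. By Parikh's theorem, $\cf_1$ consists of the ultimately periodic sets. By a theorem of Book and Greibach~\cite{BG}, for every $j\geq 3$ the class $\cf_j$ is $\ntime{2^n}$, the class of sets accepted in non-deterministic time $O(N)$, where $n$ is the binary length of the input $N$. So one context-free language corresponds to bounded tree-width, two to planarity, and three to linear time.

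Theorem~\ref{thm:main} shows that on planar structures neither more variables nor higher arities give new spectra. It also reduces Asser's problem to two-variable sentences over planar graphs (Corollary~\ref{cor:asser}). Its proof rests on two observations.
\begin{itemize}
\item Planarity can replace both the third variable and the counting quantifiers. Two variables can demand that a graph have many edges. When the demand equals the maximum allowed by Euler's formula, all witnesses become unique and all faces become short.
\item Conversely, two pushdown stacks can guess a planar graph and check labels of constant size on it. The difficulty is to check that two paths end in the \emph{same} vertex, since such labels cannot name vertices. We give a certificate for this, again based on Euler's formula, which is sound for graphs of arbitrary degree.
\end{itemize}

For monadic second-order logic (MSO) we can also answer Asser's question. Let $\linh$ be the class of sets $S$ such that $\{1^N: N\in S\}$ is accepted by an alternating multi-tape Turing machine in linear time with a bounded number of alternations. For a class $\cC$ of graphs, the \emph{$\cC$-spectrum} of a sentence is the set of sizes of its models whose Gaifman graph is in $\cC$.

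\begin{theorem}\label{thm:mso}
Let $\cC$ be a minor-closed class that contains all planar graphs but not all graphs. The $\cC$-spectra of MSO sentences are exactly the sets in $\linh$. In particular, they are closed under complement.
\end{theorem}

We do not settle Asser's problem over unrestricted structures, for either logic.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:lower} proves $\cf_2\subseteq\pspec_2$, and Section~\ref{sec:upper} proves $\pspec\subseteq\cf_2$. Section~\ref{sec:asser} treats the complement problem and proves Theorem~\ref{thm:mso}. Section~\ref{sec:conclusion} lists some open questions.

\section{Related works}\label{sec:related}

The survey by Durand, Jones, Makowsky and More~\cite{DJMM} proposes the study of spectra over restricted classes of graphs. Among its open questions are whether every spectrum is a planar spectrum, and whether MSO spectra are closed under complement.

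The closest earlier work is by Dawar and Kopczy\'nski~\cite{DK}, who answered the first of these questions negatively. They showed that the planar spectra include substantial time- and space-bounded parts of $\NE$, and that they can be accepted in non-deterministic time quasi-linear in $N$. These two bounds do not meet. Theorem~\ref{thm:main} replaces them by an equality, and in particular lowers the time bound to $O(N)$. As regards the number of variables, Kopczy\'nski and Tan later reduced Asser's problem to three-variable sentences over bipartite graphs~\cite{KT3}.

Several of our tools come from elsewhere. The encoding of a plane graph with a spanning tree by two systems of brackets is due to Mullin~\cite{Mullin}; see also Bernardi~\cite{Bernardi}. Our recognisable sets of maps are a variant of the graph acceptors of Thomas~\cite{Thomas}, which capture first-order logic on graphs of bounded degree by inspecting whole neighbourhoods. Our tests see only one vertex or one face at a time, and the degree is unbounded. Lemma~\ref{lem:components} builds on the pairing of a spanning tree with its dual tree, as in Temperley's bijection~\cite{KPW} and in Reinhardt's proof that connected pictures are recognisable~\cite{Reinhardt}. The quantifier elimination in Proposition~\ref{prop:fo} follows Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT}; what we add is that every step of it can be certified in the plane. Theorem~\ref{thm:mso} relies on the logical characterisation of the linear-time hierarchy by More and Olive~\cite{MO}.

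\section{Two variables are enough}\label{sec:lower}

We start with a normal form. Fix a finite set of pairs of brackets. Call a word of brackets \emph{good} if its letters in odd positions form a well-bracketed word, and so do its letters in even positions.

\begin{lemma}\label{lem:normal}
Let $S\in\cf_2$ and $r\in\{0,\ldots,5\}$. There is a regular language $R$ over a finite set of brackets such that, for all $m\geq 1$, we have $6m+2+r\in S$ if and only if $R$ contains a good word of length $4m$.
\end{lemma}

\begin{proof}
First let $L\subseteq\Gamma^+$ be context-free, with all words of even length. Then $L$ is accepted, by final state and empty stack, by a pushdown automaton that performs exactly one push or one pop per input letter. This is due to Okhotin~\cite{Okhotin}, and we recall the argument. Regard $L$ as a language over $\Gamma^2$ and take a grammar for it in double Greibach normal form~\cite{Rosenkrantz}. Its rules have the form
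\[
A\to a_1a_2 \qquad\text{or}\qquad A\to a_1a_2\,B_1\cdots B_\ell\, b_1b_2,
\]
with $a_i,b_i\in\Gamma$. A top-down parser keeps the current rule, and its position in that rule, in its state. On the first letter of a rule it pushes the state to be resumed afterwards, and on the last letter it pops that state. In a rule of the second form it pushes a dummy symbol on $a_2$ and pops it on $b_1$.

Now let $S$ be given by $L_1,L_2\subseteq\Sigma^*$. Cut a word of length $6m+2+r$ into $2m-1$ blocks of length $3$, followed by one block of length $5+r$. The sequences of blocks obtained from the words of $L_i$ form a context-free language with words of even length. Let $P_i$ be an automaton for it as above.

Write pushes as opening brackets and pops as closing brackets. Let $R$ consist of the words $x_1y_1\cdots x_\ell y_\ell$ such that, on some common input, the finite control of $P_1$ can reach a final state with the operations $x_1\cdots x_\ell$, and that of $P_2$ can do so with $y_1\cdots y_\ell$. Here we ignore whether the pops match the pushes, so $R$ is regular. The good words of $R$ correspond to the pairs of accepting runs on a common input.
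\end{proof}

\begin{theorem}\label{thm:lower}
Every $S\in\cf_2$ is the planar spectrum of a two-variable sentence that uses unary predicates and one symmetric binary relation $E$.
\end{theorem}

\begin{proof}
A sentence with two variables can say that the universe has exactly $N$ elements, by giving each element its own predicate. This deals with $N<8$. By taking a disjunction, it remains to fix $r$ and to define the elements of $S$ of the form $6m+2+r$ with $m\geq1$. Let $R$ be as in Lemma~\ref{lem:normal}, and fix a finite automaton for it.

\medskip\noindent\textbf{The intended models.}
Take a good word in $R$ of length $4m$. Place its positions, called \emph{steps}, on a circle, and join consecutive steps, including the last and the first. Join matching brackets in odd positions by chords inside the circle (\emph{page 1}), and those in even positions by chords outside it (\emph{page 2}). No two chords cross. Each page is cut into $m+1$ regions. Put a new vertex, called a \emph{frame}, in each region, and join it to all steps on the boundary of that region. Finally add $r$ isolated \emph{spare} vertices. The result is a simple planar graph with $6m+2+r$ vertices.

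The \emph{root} of a page is the frame whose region touches the arc from the last step to the first. Colour each frame by the parity of the number of chords that separate it from the root of its page. A step is adjacent to three frames: the \emph{inner} frame just within its chord, the \emph{outer} frame just beyond its chord, on the side of the root, and a \emph{side} frame on the other page.

\medskip\noindent\textbf{The sentence.}
Unary predicates give every element one of finitely many labels.
\begin{itemize}
\item A \emph{step} has a phase in $\mathbb{Z}_4$ and a transition of the automaton. It has two bits, its \emph{inner colour} and its \emph{side colour}, and three flags, called \emph{first}, \emph{after-opening} and \emph{before-closing}. It is on page 1 if its phase is odd and on page 2 otherwise. It is \emph{opening} or \emph{closing} according to the bracket read by its transition.
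\item A \emph{frame} has a page, a colour bit and a flag \emph{root}.
\item There are $r$ \emph{spare} labels.
\end{itemize}
The labels classify the edges. For adjacent steps $x,y$, write $x\to y$ if the phase of $y$ is that of $x$ plus one, and call this a \emph{time edge}. Adjacent steps on the same page are \emph{partners}. A frame adjacent to a step $x$ is a \emph{side frame} of $x$ if it is on the other page. If it is on the same page, it is an \emph{inner frame} of $x$ when it has the inner colour of $x$, and an \emph{outer frame} otherwise. The axioms are as follows.
\begin{enumerate}
\item[(A1)] $E$ is symmetric and irreflexive. There is exactly one first step, exactly one root on each page, and exactly one element with each spare label. Spare elements are isolated, and no two frames are adjacent.
\item[(A2)] Every step $x$ has steps $w,y$ with $w\to x\to y$. Whenever $x\to y$, the following hold.
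\begin{itemize}
\item $y$ is flagged after-opening if and only if $x$ is opening.
\item $x$ is flagged before-closing if and only if $y$ is closing.
\item The side colour of $y$ equals the inner colour of $x$ if and only if $x$ is opening.
\item If $y$ is the first step, the transition of $x$ ends in a final state. Otherwise it ends where the transition of $y$ starts.
\end{itemize}
\item[(A3)] Every step has a partner. Partners have the same inner colour, and they carry an opening bracket and the corresponding closing bracket.
\item[(A4)] Every step has an inner, an outer and a side frame. Its side frames have its side colour, and none of its inner frames is a root.
\item[(A5)] Every frame that is not a root is an inner frame of some opening step and of some closing step. It is also a side frame of some after-opening step and of some before-closing step.
\item[(A6)] The first step has phase $1$ and is opening. Its transition starts in the initial state, and its outer and side frames are roots.
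\end{enumerate}
Two variables suffice for all of these. The intended models satisfy them, with the position modulo $4$ as the phase. For (A5), note that the frame just within the chord from $s$ to $t$ is the side frame of $s+1$ and of $t-1$.

Now take any finite planar model and draw it on the sphere. Suppose that it has $p$ steps and $f$ frames other than the two roots. We show that it comes from a good word.

\medskip\noindent\textbf{The faces are quadrilaterals.}
Let $B$ be the bipartite graph formed by the edges between steps and frames. It has $v=p+f+2$ vertices, and $v\geq 4$ by (A4). By (A4) and (A5), it has at least $p$ side edges, $p$ outer edges and $2f$ inner edges. This makes $2v-4$ edges, which is the maximum for a simple bipartite planar graph. Hence all three counts are exact:
\begin{itemize}
\item each step $x$ has exactly one side frame $\side(x)$ and exactly one outer frame $\out(x)$;
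\item each non-root frame is an inner frame of exactly one opening and exactly one closing step.
\end{itemize}
Equality in Euler's bound also implies that $B$ is connected and that every face of $B$ is bounded by a cycle of length four. Such a face has two steps and two frames on its boundary. An edge between two steps is drawn inside a face of $B$, and joins the two steps of that face.

\medskip\noindent\textbf{The time edges form c\-y\-c\-l\-e\-s.}
Let $x\to y$, and consider the face containing this edge. Both of its frames are adjacent to both $x$ and $y$. Each of $x$ and $y$ has only one frame on the page of the other. So the two frames are $\side(x)$ and $\side(y)$.

Consequently every time edge at $x$ lies in one of the two faces along the edge from $x$ to $\side(x)$. So there are at most two such edges. By (A2), each step has exactly one successor and exactly one predecessor.

\medskip\noindent\textbf{Inner frames and partners are unique.}
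It follows that there are as many after-opening steps as opening steps; call this number $o$. Each non-root frame is the side frame of an after-opening step, and side frames are unique, so $f\leq o$. On the other hand, there are exactly $f$ inner edges at opening steps, and each opening step has at least one. So $o=f$, and each opening step has exactly one inner frame. The same argument with before-closing steps applies to the closing steps. Write $\inn(x)$ for the unique inner frame of $x$.

Each step $x$ now has degree three in $B$, and so it lies on three faces. The two faces that contain $\side(x)$ hold the two time edges at $x$, and their opposite steps are on the other page. A partner of $x$ must therefore be the opposite step of the third face, whose frames are $\inn(x)$ and $\out(x)$. So $x$ has exactly one partner $x'$. Since partners have the same inner colour,
\begin{equation}\label{eq:partner}
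\inn(x')=\inn(x)\qquad\text{and}\qquad\out(x')=\out(x).
\end{equation}

\medskip\noindent\textbf{Reading off the word.}
The face of a time edge has one frame on each page. Call these the \emph{current} frames of the edge. Consider how they change when we pass through a step $x$. The frame on the other page remains $\side(x)$. On the page of $x$, the two time edges at $x$ have the frames $\inn(x)$ and $\out(x)$, one each. The colour condition in (A2) tells us which is which. The current frame changes from $\out(x)$ to $\inn(x)$ if $x$ is opening, and from $\inn(x)$ to $\out(x)$ if $x$ is closing.

Let $Z$ be the cycle of time edges through the first step. We walk once around $Z$, starting on the edge that enters the first step. By (A6), both current frames are roots at the start. For each page we maintain a stack $s_1,\ldots,s_h$ of opening steps with the following invariant:
\begin{quote}
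$\out(s_1)$ is the root, $\out(s_{i+1})=\inn(s_i)$, and the current frame is $\inn(s_h)$, or the root if $h=0$.
\end{quote}
An opening step is pushed, which preserves the invariant. At a closing step $t$ the current frame is $\inn(t)$, which is not a root. So $h\geq1$ and $\inn(t)=\inn(s_h)$. This frame is the inner frame of only one opening step, so by~\eqref{eq:partner} the partner of $t$ is $s_h$. Hence their brackets match. We pop $s_h$, and the invariant is preserved because $\out(t)=\out(s_h)$.

When we return to the starting edge, both current frames are roots again, so both stacks are empty. Thus $Z$ spells a good word. This word is in $R$ by (A2) and (A6), and the phases show that its length is $4m$ for some $m\geq1$.

Finally, $Z$ is closed under taking partners. So every face that has one step in $Z$ has both its steps in $Z$. Going around a frame, we see that if one of its neighbours is in $Z$, then all of them are. As $B$ is connected, $Z$ contains all steps. Therefore $p=4m$ and $f=o=2m$, and the model has $6m+2+r$ elements. By Lemma~\ref{lem:normal}, this number is in $S$.
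\end{proof}

\section{Two stacks are enough}\label{sec:upper}

A \emph{map} is a connected multigraph with at least one edge, drawn on the sphere without crossings. Each edge consists of two \emph{darts}, one at each end. Let $\alpha$ exchange the two darts of each edge, and let $\sigma$ send each dart to the next dart around its vertex. The vertices are the cycles of $\sigma$. The faces are the cycles of $\sigma\alpha$, where a dart stands for one side of its edge. Conversely, a permutation $\sigma$ and a fixed-point-free involution $\alpha$ come from a map whenever they act transitively and satisfy Euler's formula. A \emph{corner} is the angle between a dart $d$ and $\sigma(d)$.

We consider maps with a labelling $\lambda$ of the darts by a finite set $\Lambda$. A \emph{test} consists of three regular languages. Two of them, $R_V$ and $R_F$, are over $\Lambda^2$ and are closed under cyclic shifts. The third, $R_G$, is over $\Lambda$ and is closed under permuting letters. A labelled map \emph{passes} the test if
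\begin{itemize}
\item for every vertex, the word of the pairs $(\lambda(d),\lambda(\alpha d))$ along its cycle is in $R_V$;
\item for every face, the corresponding word is in $R_F$;
\item the word of all labels is in $R_G$.
\end{itemize}
A set of labelled maps is \emph{recognisable} if it is obtained from the maps passing some test by forgetting some components of the labels. We call the forgotten components a \emph{certificate}. Recognisable sets are closed under intersection and under forgetting components.

We freely put labels on vertices, edges, faces and corners, by copying them to the darts involved. A test can compare the labels at the two ends of an edge. It can count darts with a given label, up to a fixed threshold, at a vertex, in a face, or in the whole map. It can also count vertices or faces in this way, after marking exactly one dart in each. Since maps are connected, it can force a label to be the same on all vertices.

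\begin{lemma}\label{lem:words}
Let $\mathcal{M}$ be a recognisable set. The set of all $N$ such that $\mathcal{M}$ contains a map with $N$ vertices and all faces of length three belongs to $\cf_2$.
\end{lemma}

\begin{proof}
The condition on faces can be added to the test. We use Mullin's encoding. Consider a word of length $\ell\geq1$ over $\{\,(\,,\,)\,,\,[\,,\,]\,\}$ in which the round brackets are balanced and the square brackets are balanced. Take the positions, modulo $\ell$, as darts. Let $\alpha$ exchange matching brackets, and put
\[
\sigma(j)=\begin{cases}\alpha(j)+1 & \text{if $j$ is round,}\\ j+1&\text{if $j$ is square,}\end{cases}
\qquad\text{so that}\qquad
\sigma\alpha(j)=\begin{cases}j+1 & \text{if $j$ is round,}\\ \alpha(j)+1&\text{if $j$ is square.}\end{cases}
\]
Each matching round pair $j<j'$ gives a cycle of $\sigma$. It consists, in increasing order, of the positions in $(j,j']$ that lie in no interval $(i,i']$ of a round pair nested inside it. The remaining positions form one more cycle. The cycles of $\sigma\alpha$ are described in the same way by the square pairs. So the numbers of vertices and faces add up to $\ell/2+2$. The action is transitive, since $j+1$ is $\sigma(j)$ or $\sigma\alpha(j)$. Thus the word defines a map.

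Every map arises in this way. Choose a spanning tree and walk around its contour, which meets each dart once. Write a round bracket for each dart of the tree and a square bracket for every other dart. Neither the tree edges nor the other edges cross among themselves, so both kinds of brackets are balanced.

Attach the pair $(\lambda(j),\lambda(\alpha j))$ to the letter in position $j$. One pushdown automaton checks that the round brackets are balanced, and that matching round brackets carry mutually reversed pairs. It also runs a finite automaton for $R_V$ on each cycle of $\sigma$. After reading an opening round bracket, it saves the state of that automaton and starts a new run. After reading the matching bracket, it checks that the new run accepts and restores the saved state. At the end it checks the outermost run. It checks $R_G$ in its finite control. A second pushdown automaton does the same for the square brackets and $R_F$.

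The words accepted by both automata encode exactly the labelled maps that pass the test. A map with $N$ vertices and all faces of length three has $6N-12$ darts. Group the letters into blocks of six and append two dummy letters. Both languages remain context-free, and the length becomes $N$.
\end{proof}

The next lemma supplies the certificate for equality mentioned in the introduction.

\begin{lemma}\label{lem:components}
Consider maps with a distinguished set $K$ of edges and a distinguished set $X$ of vertices. Those in which no two vertices of $X$ are connected by a path in $K$ form a recognisable set.
\end{lemma}

\begin{proof}
By a \emph{component} we mean a connected component of the spanning subgraph with edge set $K$. The certificate has three parts, all of which can be tested.
\begin{enumerate}
\item There is one special vertex $r$ and one special face $r^*$. Every other vertex \emph{selects} one of its darts, and every other face selects one of its sides. Each edge is selected exactly once in total. A vertex is a \emph{gate} if it is $r$ or if it selects an edge outside $K$.
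\item Each corner has a bit. Two corners separated by a dart outside $K$ have the same bit, and so do the two corners at the ends of one side of an edge in $K$. If a vertex selects a dart outside $K$, the corners next to that dart have bit $1$. If a face selects a side of an edge in $K$, the corners at the ends of that side have bit $0$.
\item Some edges of $K$ are oriented, so that all in-degrees and out-degrees are at most one. Vertices of $X$ have in-degree zero. A vertex of out-degree zero that is in $X$, or has in-degree one, is a gate.
\end{enumerate}

We first derive an identity from part (1). Let $C$ be a component with at least one edge, and let $\Delta$ be a face of the plane graph $C$. Since $C$ is connected, $\Delta$ is an open disc. Let $V_\Delta$, $E_\Delta$ and $F_\Delta$ count the vertices, edges and faces of the map that lie inside $\Delta$. Comparing Euler's formula for $C$ with that for $C$ together with everything inside $\Delta$ gives
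\[
V_\Delta-E_\Delta+F_\Delta=1 .
\]
Let $\rho\in\{0,1,2\}$ count how many of $r$ and $r^*$ lie inside $\Delta$. Let $x$ be the number of faces inside $\Delta$ that select an edge of $C$. Let $g$ be the number of edges inside $\Delta$ that are selected by vertices of $C$. Counting the edges inside $\Delta$ according to what selects them gives $E_\Delta=(V_\Delta+F_\Delta-\rho-x)+g$. Hence
\begin{equation}\label{eq:disc}
\rho+x-g=1 .
\end{equation}

\medskip\noindent\textbf{Soundness.}
The boundary of $\Delta$ is a single closed walk. By part (2), all corners in $\Delta$ at vertices of $C$ therefore have the same bit, and $g$ and $x$ cannot both be positive. If $g>0$, then~\eqref{eq:disc} forces $\rho=2$ and $g=1$. So $g>0$ holds for at most one face of $C$, and for none if $r\in C$. This means that $C$ contains at most one gate. The same is trivially true of a component without edges.

By part (3), the vertices of $X$ are linked to gates by disjoint paths in $K$. So each component contains at most one vertex of $X$.

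\medskip\noindent\textbf{Completeness.}
Take a spanning tree $T$ of the map that contains a spanning tree of each component. Choose a vertex $r$ and a face $r^*$ incident with it. The edges outside $T$ form a spanning tree of the dual map. Let each vertex select its edge towards $r$ in $T$, and each face its edge towards $r^*$ in the dual tree. Then each component has exactly one gate, namely its vertex closest to $r$ in $T$. If the component contains a vertex of $X$, orient a path from that vertex to the gate.

It remains to choose the bits. Give bit $1$ to all corners of components without edges. Let $C$ be any other component. If $r\in C$, give bit $0$ to all its corners. Otherwise, let $\Delta$ be the face of $C$ containing the edge selected by its gate. The path in $T$ from the gate to $r$ does not return to $C$. So both $r$ and $r^*$ are inside $\Delta$, and~\eqref{eq:disc} gives $x=0$ for $\Delta$. Give bit $1$ to the corners at $C$ that lie in $\Delta$, and bit $0$ to its other corners.
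\end{proof}

We now turn to first-order logic. In the next proposition, vocabularies consist of nullary predicates, unary predicates and unary functions. A structure \emph{lives on} a map if its universe is the vertex set and each value $f(v)$ is $v$ or a neighbour of $v$. We represent such a structure by labels. Predicates label the vertices, with nullary predicates copied to all of them. For each $f$, at most one dart at $v$ is marked as pointing to $f(v)$; if there is none, then $f(v)=v$.

We use the following theorem of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}. For every $p$ there is a $c$ such that every planar graph has a vertex colouring with $c$ colours in which any $p$ colour classes induce a subgraph of tree-depth at most $p$. Such a subgraph has no path on $2^p$ vertices.

\begin{proposition}\label{prop:fo}
For every first-order sentence, the maps with a model of the sentence living on them form a recognisable set of labelled maps.
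\end{proposition}

\begin{proof}
We prove the following by induction on a formula $\varphi(\bar x)$. There are a larger vocabulary, a recognisable set $\mathcal{E}$ of structures over it living on maps, and a quantifier-free formula $\varphi'(\bar x)$, such that
\begin{enumerate}
\item[(i)] every structure living on a map has an expansion in $\mathcal{E}$ on the same map;
\item[(ii)] $\varphi$ and $\varphi'$ are equivalent in every member of $\mathcal{E}$.
\end{enumerate}
When $\varphi$ is a sentence, $\varphi'$ is a Boolean combination of nullary predicates. It can then be added to the test, which proves the proposition.

Atomic formulas and Boolean connectives are immediate. By composing expansions, it remains to treat $\varphi=\exists y\,\psi(\bar x,y)$ with $\psi$ quantifier-free. Let $p$ be the number of terms in $\psi$, counting all subterms and all the variables $\bar x,y$. Put $d=2^p$.

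\medskip\noindent\textbf{Forests of bounded depth.}
Expand the structure by a colouring with $c$ colours. For each set $I$ of at most $p$ colours, let $G_I$ be the subgraph induced by these colours. Add a parent function $\pi_I$ and depths in $\{0,\ldots,d-1\}$, describing a rooted spanning forest of $G_I$. The function $\pi_I$ fixes the roots and the vertices outside $G_I$. A test checks that roots have depth zero, and that every other vertex of $G_I$ has a parent in $G_I$ whose depth is smaller by one.

We require that every edge of $G_I$ which is not a loop joins a vertex to one of its ancestors. For $j<d$, let $K_j$ consist of the edges of $G_I$ with both ends at depth at least $j$, and let $X_j$ be the set of vertices at depth $j$. Our requirement is equivalent to the following: for every $j$, no two vertices of $X_j$ are connected in $K_j$.

Indeed, if the requirement holds, then the edges of $K_j$ stay within the subtrees rooted at depth $j$. Conversely, suppose that an edge joins $u\in X_j$ to a vertex $v$ of depth at least $j$. Then $u$ is connected in $K_j$ to the ancestor of $v$ at depth $j$, and so it equals that ancestor.

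By Lemma~\ref{lem:components}, the requirement is recognisable. It can always be met, by taking the colouring from the theorem above and depth-first search forests.

\medskip\noindent\textbf{Transferring the formula to the forests.}
For each $I$, each old function symbol $f$ and each $j<d$, add two predicates on $G_I$. The first holds at $v$ if $f(v)$ is in $G_I$, has depth $j$, and $j$ is at most the depth of $v$. The second holds at $v$ if $v=f(u)$ for some $u$ in $G_I$ of depth $j$, and $j$ is less than the depth of $v$. Both can be checked at $v$.

Let $F_I$ be the forest on $G_I$, with its parent function, in which each vertex is labelled by all the predicates introduced so far, old and new. If $u,v$ are in $G_I$ and $f(u)=v$, then one of them is equal to, or an ancestor of, the other. So the relation $f(u)=v$ on $G_I$ is first-order definable in $F_I$.

By quantifying over the values of all the terms, we obtain a formula $\theta_I(\bar x)$ over $F_I$ with the following meaning: for some $y$, the values of all terms of $\psi$ lie in $G_I$ and $\psi(\bar x,y)$ holds. The values of $p$ terms use at most $p$ colours. Hence
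\[
\varphi(\bar x)\iff\bigvee_I\big(\bar x\text{ lies in }G_I\text{ and }F_I\models\theta_I(\bar x)\big).
\]

\medskip\noindent\textbf{Eliminating quantifiers in a forest.}
Let $M$ be the length of $\bar x$ plus the quantifier rank of $\theta_I$. Define the \emph{kind} of a vertex of $F_I$, from the leaves upwards, as its label together with the number of its children of each kind, counted up to the threshold $M$. There are finitely many kinds, since the depth is bounded. The truth of $\theta_I(\bar x)$ depends only on
\begin{itemize}
\item the number of roots of each kind, counted up to $M$;
\item the kinds of the vertices $\pi_I^j(x_i)$ for $j<d$, and the equalities among these vertices.
\end{itemize}
This is the usual Ehrenfeucht--Fra\"iss\'e argument. Duplicator maintains a kind-preserving isomorphism between the sets of pebbled vertices together with their ancestors. Before any move, fewer than $M$ roots are in use, and fewer than $M$ children of any vertex. So she can extend the isomorphism down the path to a newly pebbled vertex.

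Add the kinds as unary predicates and the counts of roots as nullary predicates. The former are checked at each vertex by counting its children, and the latter by $R_G$. Each $\theta_I$, and therefore $\varphi$, is now equivalent to a quantifier-free formula.
\end{proof}

\begin{theorem}\label{thm:upper}
$\pspec\subseteq\cf_2$.
\end{theorem}

\begin{proof}
We first encode relations by functions. The vertices of a planar graph can be ordered so that each has at most five earlier neighbours. Let $f_1(v),\ldots,f_5(v)$ list the earlier neighbours of $v$ in the Gaifman graph, padded with $v$ if necessary, and let $f_0$ be the identity. The entries of a tuple in a relation form a clique. So all of them occur among $f_0(v),\ldots,f_5(v)$, where $v$ is the last entry in the order. With suitable unary predicates $P_{R,\bar\imath}$, each relation $R$ of arity $k$ is therefore defined by
\begin{equation}\label{eq:encode}
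R(x_1,\ldots,x_k)\iff\exists v\bigvee_{\bar\imath\in\{0,\ldots,5\}^k}\Big(P_{R,\bar\imath}(v)\wedge\bigwedge_{j=1}^k x_j=f_{i_j}(v)\Big).
\end{equation}

Given a sentence $\Phi$, let $\Phi^*$ be obtained by substituting~\eqref{eq:encode} into it and adding one more conjunct. This conjunct says that any two entries $x,y$ of a tuple in a relation satisfy $f_i(x)=y$ or $f_i(y)=x$ for some $i$.

A model of $\Phi^*$ living on a map yields a planar model of $\Phi$ on the same universe. Conversely, the Gaifman graph of a planar model of $\Phi$ with $N\geq 3$ elements extends to a plane triangulation on the same vertices, and a model of $\Phi^*$ lives on this triangulation. By Proposition~\ref{prop:fo} and Lemma~\ref{lem:words}, the planar spectrum of $\Phi$ is in $\cf_2$, apart from the sizes $1$ and $2$. The class $\cf_2$ is closed under finite changes.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:main}. The number two is optimal. In a model of a one-variable sentence we may delete all tuples with two distinct entries and then duplicate elements, so its planar spectrum is upward closed.

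\section{Translating our results to Asser's problem}\label{sec:asser}

\begin{corollary}\label{cor:asser}
For every spectrum $A$ there is a $d\geq1$ such that $\{N^d:N\in A\}\in\pspec_2$. Consequently, $\NE=\coNE$ if and only if the complement of every set in $\pspec_2$ is a spectrum.
\end{corollary}

\begin{proof}
We use the classical description of computations by two context-free languages~\cite{Hartmanis}. Since $A\in\NE$, padding gives a $c\geq1$ and a non-deterministic one-tape machine that accepts the binary representations of the numbers $W=N^c$ with $N\in A$. For large $W$ it does so in fewer than $W$ steps and $W$ cells.

Consider arrays with rows of equal length and four tracks.
\begin{itemize}
\item On the first track, a marker starts in the first cell, moves one cell per row, and reaches the last cell in the last row. So the array is a $W\times W$ square for some $W$.
\item On the second track, row $i$ holds the number $i$ in binary.
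\item The third track is the same in all rows, and equals the second track in the last row.
\item The fourth track holds an accepting computation on the word in the third track. It has one configuration per row, and the last configuration is repeated.
\end{itemize}
The conditions on the first and last rows are regular. The conditions on two consecutive rows can be checked by a finite automaton that reads both in parallel. Write the rows one after another, reversing every second row and flagging the letters at the ends of rows. One context-free language checks the pairs of rows $(1,2),(3,4),\ldots$, and another checks the pairs $(2,3),(4,5),\ldots$. So $\{N^{2c}:N\in A\}$ is in $\cf_2$, up to a finite change, and Theorem~\ref{thm:main} applies.

If the complement of this set is a spectrum, then it is in $\NE$, and hence so is the complement of $A$. Conversely, planar spectra are in $\NE$. So if $\NE=\coNE$, their complements are spectra.
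\end{proof}

We turn to monadic second-order logic. More and Olive proved that a language is in the linear-time hierarchy if and only if it is definable in MSO with addition on positions~\cite{MO}. In particular, $S\in\linh$ if and only if there is an MSO sentence $\theta$ such that $S$ is the set of all $N$ with $(\{0,\ldots,N-1\},+)\models\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
\textbf{Every $\cC$-spectrum is in $\linh$.}
The class $\cC$ has finitely many excluded minors~\cite{RS20}. So membership of the Gaifman graph in $\cC$ is expressible in MSO, and we add it to the given sentence.

The graphs in $\cC$ have bounded degeneracy. As in~\eqref{eq:encode}, a structure with Gaifman graph in $\cC$ is therefore described by that graph with labels of constant size on its vertices and edges. The graphs in $\cC$ also have bounded queue-number~\cite{DJMMUW}. This means that the vertices can be ordered, and the edges divided into a bounded number of classes, so that within a class no edge is strictly nested inside another.

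A class has at most $2N$ edges, and they can be listed so that both their left ends and their right ends are non-decreasing. It is thus described by two strings of length $O(N)$, which give in unary the number of left ends and of right ends at each vertex, together with the edge labels. The label of the edge between two given vertices, if there is one, is found in linear time by scanning the two strings in parallel.

An alternating machine guesses such a description. It then evaluates the sentence, written in prenex form over the labelled graph, using a string of $N$ bits for each quantifier. This takes time $O(N)$ and a bounded number of alternations.

\medskip\noindent\textbf{Every set in $\linh$ is a $\cC$-spectrum.}
Sizes below $15$ can be treated separately. For $N\geq15$, choose $a\geq3$ with $a(a+2)\leq N\leq a^3$. On $\{0,\ldots,N-1\}$ take the two relations $y=x+1$ and $y=x+a$. This structure is planar: wind the first relation as a helix around a cylinder, with $a$ points per turn. We define addition in it by an MSO formula that does not depend on $N$ or $a$.

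Reachability defines the order, as well as congruence modulo each of $a$, $a+1$ and $2a+1$. Let $p\leq p'<p+a$ and $q\leq q'<q+a$. Then $p'-p=q'-q$ if and only if there are $s\leq s'<s+a$ with
\[
s\equiv p,\quad s'\equiv p'\pmod a
\qquad\text{and}\qquad
s\equiv q,\quad s'\equiv q'\pmod{a+1}.
\]
If such $s,s'$ exist, then both differences equal $s'-s$. Conversely, the Chinese remainder theorem gives a suitable $s<a(a+1)$, and then $s'=s+p'-p$ is below $N$.

Hence $x+y=z$ is definable for $y<a$. Applying this three times covers all $y\leq2a$. For each of our three moduli, we can now define the congruence $x+y\equiv z$, by replacing $x$ and $y$ with congruent numbers that are at most $2a$. Their sum is at most $4a<N$. The moduli are pairwise coprime and their product exceeds $2N$. So the conjunction of the three congruences is a formula $\mathrm{Add}(x,y,z)$ that defines addition.

Given $\theta$, take the MSO sentence that makes three assertions:
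\begin{itemize}
\item the first relation is the successor relation of a linear order on the universe;
\item $\mathrm{Add}$ satisfies the recursive definition of addition with respect to this successor;
\item $\theta$ holds when addition is interpreted by $\mathrm{Add}$.
\end{itemize}
The size of any finite model, planar or not, is in $S$. Every $N\geq 15$ in $S$ is the size of a planar model. Since $\cC$ contains all planar graphs, this proves the claim.

Finally, $\linh$ is closed under complement, by exchanging existential and universal states.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have characterised the first-order spectra of planar structures as the length sets of intersections of two context-free languages, and shown that two variables define all of them. For monadic second-order logic we have answered both Scholz's and Asser's questions over every proper minor-closed class of unbounded tree-width.

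Three questions remain. First, is $\cf_2$ strictly smaller than $\cf_3=\ntime{2^n}$? Second, can the unary predicates in Theorem~\ref{thm:main} be dispensed with if more variables are allowed? Third, do the first-order spectra, like the monadic second-order ones, coincide over all proper minor-closed classes that contain the planar graphs? Lemma~\ref{lem:components} and the edge count in Theorem~\ref{thm:lower} both use the sphere in an essential way, so the last question needs a further idea.

\end{document}
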